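\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,mathtools,enumerate}
\usepackage{amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cstar}{\texorpdfstring{C$^*$}{C*}}
\newcommand{\safeK}{\texorpdfstring{$K$}{K}}

\theoremstyle{definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\title[A direct construction of C$^*$-diagonals]{A direct construction of C$^*$-diagonals in UCT Kirchberg algebras}
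\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evington and Sibbel recently proved that all UCT Kirchberg algebras have principal \'etale groupoid models, and deduced that all classifiable C$^*$-algebras contain C$^*$-diagonals. We give a short proof based on one explicit topological graph, whose vertex space is a disjoint union of annuli. It covers the unital and stable cases together, needs no minimal dynamics on point-like spaces, and produces a two-dimensional unit space.
\end{abstract}

\maketitle

\section*{Introduction}

Call a C$^*$-algebra \emph{classifiable} if it is simple, separable, nuclear and Jiang--Su stable, and satisfies the universal coefficient theorem (UCT). Such an algebra is determined by its $K$-theory and traces (\cite{Ki95,Ph00,GLN20,EGLN25,TWW17,GL24}). To show that all classifiable C$^*$-algebras carry some structure, it is therefore enough to build one example with that structure for each value of the invariant.

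The structure considered here is a C$^*$-diagonal or, equivalently, a twisted principal \'etale groupoid model (\cite{Ku86,Re08}). Xin Li found such models in the stably finite case (\cite{Li20}). The classical groupoid models in the purely infinite case (\cite{Sp07,Ka08,CFH20}) have isotropy, and only recently did Evington and Sibbel show that it can always be avoided (\cite[Theorem~A]{ES}). Our purpose is to give a simpler proof of their theorem. The argument also lowers their bound on the dimension of the unit space from nine to two.

\begin{introthm}\label{Thm:A}
Each UCT Kirchberg algebra is isomorphic to $C_r^*(\G)$ for some principal, second-countable, locally compact, Hausdorff, \'etale groupoid $\G$ whose unit space has covering dimension at most two.
\end{introthm}

As in \cite{ES}, two consequences follow once Theorem~\ref{Thm:A} is combined with results of Xin Li and Barlak--Li (\cite{Li20,BL17}). We add nothing to the stably finite case, which is quoted here just as it is there.

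\begin{introthm}\label{Thm:B}
If a simple, separable, nuclear C$^*$-algebra is Toms--Winter regular\footnote{Following \cite{ES}, we mean that it is Jiang--Su stable, has finite nuclear dimension, or has strict comparison. For non-elementary algebras in this class the three conditions are equivalent (\cite{TomsWinter,Thiel26,OAI}). We use this only to reduce to the Jiang--Su stable case; it plays no part in Theorem~\ref{Thm:A}.} and satisfies the UCT, then it contains a C$^*$-diagonal with finite-dimensional spectrum.
\end{introthm}

\begin{introcor}\label{Cor:C}
For a simple, separable, nuclear, Toms--Winter regular C$^*$-algebra, the UCT, the existence of a C$^*$-diagonal and the existence of a Cartan subalgebra are all equivalent.
\end{introcor}

Principal models for special classes of Kirchberg algebras appear in \cite{BCSS16,SW25,ES26,ESStable}, among other places. We know of two proofs in the general case, and both modify Katsura's topological graph models of unital Kirchberg algebras (\cite{Ka08}). Evington and Sibbel take a skew product with a minimal homeomorphism of an infinite compact space having the $K$-theory of a point. The Lefschetz theorem rules out finite complexes for this purpose; the space they use was built by Deeley, Putnam and Strung from a minimal diffeomorphism of an odd sphere (\cite{DPS18}). They then compare two Toeplitz extensions on Fock space to see that the $K$-theory is unchanged, and prove that minimality and contraction survive. Independently, Oyetunbi and Yang (\cite{OY26}) form a twisted product of the groupoid of Katsura's graph with a principal model of $\O_\infty$. For this they construct, building on \cite{ESStable}, such a model together with an automorphism acting freely on its orbit space.

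We instead write down a topological graph that has no loops to begin with. Its vertex space consists of copies of $\T\times[0,1]$, arranged in levels $0,1,2,\ldots$, and an edge either rotates an annulus, ascends one level, or descends to level $0$. The design rests on two observations.

First, an irrational rotation has no periodic points but is homotopic to the identity. One rotation on each annulus of positive level therefore cancels the identity term in the six-term exact sequence of the graph. Only the contribution of the ascending edges is left. This is a shift on an infinite direct sum, and its cokernel can be prescribed freely between levels $0$ and $1$.

Second, edges ending at singular vertices do not enter the six-term sequence, and they may come from partially defined maps. Every continuous self-map of $[0,1]$ has a fixed point, but no composition of partial translations by elements of $\sqrt2+\Q$ has one. Using these translations for the descending edges makes the algebra simple and purely infinite without creating a loop.

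The graph gives the stable algebra, and cutting down to one annulus gives the unital one. Apart from the Kirchberg--Phillips theorem and textbook facts, the proof of Theorem~\ref{Thm:A} quotes three general results on topological graphs: the six-term sequence, a criterion for pure infiniteness, and the groupoid model. It uses neither the Deeley--Putnam--Strung system nor any earlier realisation theorem for Kirchberg algebras.

Several ingredients are borrowed. Encoding two $K$-groups by two matrices, through maps between circles, is Katsura's idea (\cite{Ka08}). Block matrix manipulations like that in Lemma~\ref{lem:matrices}, and adding the identity to an adjacency matrix to prescribe a cokernel, are familiar from discrete graphs (see for example \cite{Sz02}). Forcing pure infiniteness through infinitely many edges with dense ranges goes back to Kumjian and Katsura (\cite{Ku04}, \cite[Section~3]{Ka08}). Our descending edges follow the version of that device in \cite{ESStable}, with partial translations in place of the point-like system. Finally, Katsura used incommensurable translations and rotations to give loop-free graphs for $\O_2\otimes\K$ and $\O_2$ (\cite[Example~3.2 and Remark~3.3]{Ka08}). What we add is the arrangement in levels and the use of partial translations, which together allow arbitrary $K$-theory and an arbitrary unit class without loops.

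\subsection*{Structure of paper}
Sections~\ref{sec:prelim} and~\ref{sec:graphs} state the results we quote and prove two general lemmas. The graph is constructed in Section~\ref{sec:construction}, and its $K$-theory is computed in Section~\ref{sec:K}. The main results are deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

By a \emph{Kirchberg algebra} we mean a purely infinite simple C$^*$-algebra that is separable and nuclear. The Kirchberg--Phillips theorem (\cite{Ki95,Ph00}; see \cite[Proposition~4.1.3 and Theorem~8.4.1]{Ro02}) says that $(K_0,K_1)$ is a complete isomorphism invariant for non-unital UCT Kirchberg algebras, and that $(K_0,[1]_0,K_1)$ is a complete invariant for unital ones. A non-zero projection $p$ in a UCT Kirchberg algebra $A$ is full, so $pAp$ is again a UCT Kirchberg algebra and the inclusion $pAp\subseteq A$ is an isomorphism on $K$-theory.

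Let $\G$ be a second-countable, locally compact, Hausdorff, \'etale groupoid. The algebra $C_r^*(\G)$ is unital exactly when $\G^{(0)}$ is compact. For a compact open set $W\subseteq\G^{(0)}$, the elements with range and source in $W$ form an open subgroupoid $\G|_W$, and $C_r^*(\G|_W)\cong 1_WC_r^*(\G)1_W$. The groupoid is \emph{principal} if every element with equal range and source is a unit. In that case $C_0(\G^{(0)})\subseteq C_r^*(\G)$ is a \emph{C$^*$-diagonal}, that is, a Cartan subalgebra whose pure states extend uniquely (\cite{Ku86,Re08}).

We need three properties of covering dimension for separable metrizable spaces (\cite[Chapter~1]{En78}): the condition $\dim\leq n$ passes to subspaces, to countable unions of closed subsets, and to limits of inverse sequences.

The next result is needed only for Theorem~\ref{Thm:B} and Corollary~\ref{Cor:C}. It combines Xin Li's models (\cite[Theorems~1.2 and~1.3, Corollaries~1.6--1.8]{Li20}) with classification (\cite{GLN20,EGLN25,TWW17,GL24}).

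\begin{thm}[Xin Li]\label{thm:Li}
Every stably finite classifiable C$^*$-algebra contains a C$^*$-diagonal with finite-dimensional spectrum.
\end{thm}

\section{Topological graphs and their groupoids}\label{sec:graphs}

\subsection{Graphs and paths}

A \emph{topological graph} $E=(E^0,E^1,d,r)$ has locally compact Hausdorff spaces $E^0$ of vertices and $E^1$ of edges, a local homeomorphism $d:E^1\to E^0$, and a continuous map $r:E^1\to E^0$ (\cite{Ka04}). We always assume that $E^0$ and $E^1$ are second-countable, and we think of an edge $e$ as leading from $d(e)$ to $r(e)$. The set $E^0_{rg}$ of \emph{regular} vertices consists of those with a neighbourhood $V$ for which $r^{-1}(V)$ is compact and $r(r^{-1}(V))=V$. The remaining vertices are \emph{singular} and form the set $E^0_{sg}$.

A \emph{path} is a finite or infinite sequence of edges $\mu=\mu_1\mu_2\cdots$ with $d(\mu_k)=r(\mu_{k+1})$. We write $|\mu|$ for its length, $r(\mu)=r(\mu_1)$ and, if $\mu$ is finite, $d(\mu)=d(\mu_{|\mu|})$. A vertex is a path of length zero, equal to its own range and domain. The paths of length $k$ form a locally compact space $E^k$, and $d:E^k\to E^0$ is a local homeomorphism. A \emph{loop} is a finite path $\mu$ of positive length with $d(\mu)=r(\mu)$. For a vertex $v$, let $\Orb^+(v)$ be the set of ranges of finite paths with domain $v$.

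\subsection{Graph \cstar-algebras}

Let $C_d(E^1)$ be the C$^*$-correspondence over $C_0(E^0)$ obtained by completing $C_c(E^1)$ with respect to the operations
\begin{equation}
(f\xi h)(e)=f(r(e))\,\xi(e)\,h(d(e)),\qquad
\langle\xi,\eta\rangle(v)=\sum_{d(e)=v}\overline{\xi(e)}\,\eta(e).
\end{equation}
Its Cuntz--Pimsner algebra $\O(E)$, as defined in \cite[Definition~2.10]{Ka04}, comes with an embedding $t^0:C_0(E^0)\to\O(E)$. The left action restricts to a $^*$-homomorphism $\pi_r:C_0(E^0_{rg})\to\K(C_d(E^1))$. Write $[\pi_r]$ for $(\pi_r)_*$ followed by the map $K_*(\K(C_d(E^1)))\to K_*(C_0(E^0))$ induced by the Hilbert module $C_d(E^1)$, and write $\iota$ for the inclusion $C_0(E^0_{rg})\subseteq C_0(E^0)$.

\begin{thm}[{\cite[Corollary~6.10]{Ka04}}]\label{thm:six-term}
For every topological graph $E$, there is an exact sequence
\begin{equation}
\begin{tikzcd}[column sep=large]
K_0(C_0(E^0_{rg})) \arrow[r,"{\iota_*-[\pi_r]}"] & K_0(C_0(E^0)) \arrow[r,"t^0_*"] & K_0(\O(E)) \arrow[d]\\
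K_1(\O(E)) \arrow[u] & K_1(C_0(E^0)) \arrow[l,"t^0_*"'] & K_1(C_0(E^0_{rg})). \arrow[l,"{\iota_*-[\pi_r]}"']
\end{tikzcd}
\end{equation}
\end{thm}

\begin{thm}[{\cite[Corollary~B]{Ka08}}]\label{thm:criterion}
The algebra $\O(E)$ is a UCT Kirchberg algebra provided that
\begin{enumerate}[(i)]
\item $\Orb^+(v)$ is dense in $E^0$ for every vertex $v$, and
\item there is a vertex $v_0$ each of whose neighbourhoods contains a non-empty open set $V$ with $\overline V$ compact and $\overline V\subsetneq d(r^{-1}(V))$.
\end{enumerate}
\end{thm}

This is a special case of Katsura's result, which applies to all minimal contracting graphs. Indeed, (i) implies minimality in the sense of \cite[Definition~1.8]{Ka08}. Given (i), condition (ii) shows that $E$ is contracting at $v_0$ in the sense of \cite[Definitions~2.3 and~2.7]{Ka08}, using the single set of paths $U_1=r^{-1}(V)$.

\subsection{Boundary paths}

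Let $\partial E$ consist of the infinite paths and the finite paths with singular domain. For $k\in\N_0$, let $E^k_+=E^k\sqcup\{\infty\}$ be the one-point compactification. Given a path $\mu$, put $p_0(\mu)=r(\mu)$, $p_k(\mu)=\mu_1\cdots\mu_k$ for $1\leq k\leq|\mu|$, and $p_k(\mu)=\infty$ for $k>|\mu|$. The usual topology on $\partial E$ (\cite[Definition~3.7]{KL17}) is generated by the sets $p_k^{-1}(U)$ and the complements of the sets $p_k^{-1}(K)$, for $U\subseteq E^k$ open and $K\subseteq E^k$ compact. In other words, the map
\begin{equation}\label{eqn:embedding}
(p_k)_{k\geq0}:\partial E\longrightarrow\prod_{k\geq0}E^k_+
\end{equation}
is a topological embedding. Let $\sigma$ be the shift, which deletes the first edge of a path and sends a path of length one to its domain. The \emph{boundary path groupoid} is the Deaconu--Renault groupoid
\begin{equation}
\G_E=\{(\mu,n-m,\nu):\mu,\nu\in\partial E,\ 0\leq n\leq|\mu|,\ 0\leq m\leq|\nu|,\ \sigma^n(\mu)=\sigma^m(\nu)\},
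\end{equation}
where $n$ and $m$ are integers, and $(\mu,n-m,\nu)$ has range $\mu$ and source $\nu$.

\begin{thm}[{\cite[Theorem~5.2]{Ye06}; \cite[Theorem~6.7]{KL17}}]\label{thm:groupoid}
The groupoid $\G_E$ is second-countable, locally compact, Hausdorff and \'etale, with unit space $\partial E$. There is an isomorphism $\O(E)\cong C_r^*(\G_E)$ taking $t^0(f)$ to $f\circ r\in C_0(\partial E)$ for all $f\in C_0(E^0)$.
\end{thm}

\begin{lem}\label{lem:principal}
If $E$ has no loops, then $\G_E$ is principal.
\end{lem}

\begin{proof}
A non-unit with range and source $\mu$ gives integers $m<n$ with $\sigma^m(\mu)=\sigma^n(\mu)$. Taking ranges, $r(\mu_{m+1})=d(\mu_n)$, so $\mu_{m+1}\cdots\mu_n$ is a loop.
\end{proof}

For Katsura's compactified graphs, the following estimate is \cite[Lemma~2.8]{OY26}, where it is also proved by an inverse limit argument.

\begin{lem}\label{lem:dimension}
Every topological graph satisfies $\dim(\partial E)\leq\dim(E^0)$.
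\end{lem}

\begin{proof}
For $k\leq n$, the map $(p_0,\ldots,p_n)$ is a continuous injection of $E^k$ into the compact metrizable space $E^0_+\times\cdots\times E^n_+$. Let $P_n$ be the union of the images of $E^0,\ldots,E^n$. Each $E^k$ is covered by countably many compact sets on which $d$ is injective. Hence $P_n$ is a countable union of compact sets that embed in $E^0$, and so $\dim(P_n)\leq\dim(E^0)$. Forgetting the last coordinate maps $P_{n+1}$ into $P_n$, and \eqref{eqn:embedding} embeds $\partial E$ in $\varprojlim P_n$.
\end{proof}

\section{A topological graph without loops}\label{sec:construction}

In this section and the next, we fix countable abelian groups $G_0$ and $G_1$ and an element $g\in G_0$.

\subsection{The construction}

We write $\Z^{(I)}$ for the free abelian group with basis $(\delta_i)_{i\in I}$. Its endomorphisms are the column-finite integer matrices, acting by $T\delta_j=\sum_iT_{ij}\delta_i$.

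\begin{lem}\label{lem:matrices}
There are a countably infinite set $I$, an index $i_0\in I$, and injective endomorphisms $N$ and $M$ of $\Z^{(I)}$ such that $N_{ij}\geq|M_{ij}|$ for all $i,j\in I$ and
\begin{equation}
(\coker N,[\delta_{i_0}],\coker M)\cong(G_0,g,G_1).
\end{equation}
\end{lem}

\begin{proof}
Let $F=\Z^{(\N)}$. For $n\in\{0,1\}$, choose a surjection $q_n:F\to G_n$ that kills infinitely many basis elements, with $q_0(\delta_1)=g$. The kernel of $q_n$ is free abelian of countably infinite rank, so it is the image of an injective endomorphism $T_n$ of $F$. Put $Q=|T_0|+|T_1|$, taking absolute values entrywise, and define
\begin{equation}
N=\begin{pmatrix}T_0+Q&1\\Q&1\end{pmatrix},\qquad
M=\begin{pmatrix}T_1&0\\0&1\end{pmatrix}
\end{equation}
on $F\oplus F=\Z^{(I)}$, where $I=\N\sqcup\N$. The inequality and the claims about $M$ are clear. Next, $N(x,y)=(T_0x+w,w)$ with $w=Qx+y$, and $(x,y)\mapsto(x,w)$ is bijective. So $N$ is injective, and its image is the kernel of the surjection $(a,b)\mapsto q_0(a-b)$ onto $G_0$. Take $\delta_{i_0}=(\delta_1,0)$.
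\end{proof}

Fix $I$, $i_0$, $N$ and $M$ as in the lemma, and fix $\lambda\in\T$ that is not a root of unity. For $k\in\N_0$ and $i\in I$, let $X_{k,i}$ be a copy of the annulus $\T\times[0,1]$, with coordinates $(z,t)$. We call $X_k=\bigsqcup_{i}X_{k,i}$ the $k$-th \emph{level} of the space $X=\bigsqcup_kX_k$.

\begin{dfn}\label{dfn:graph}
Let $(\varphi_\alpha:U_\alpha\to X)_\alpha$ be the following countable family of continuous maps on open subsets of $X$. Repeated maps are given different indices.
\begin{enumerate}[(a)]
\item \emph{Rotations.} For $k\geq1$ and $i\in I$, take the map
\begin{equation}
X_{k,i}\longrightarrow X_{k,i},\qquad(z,t)\longmapsto(\lambda z,t).
\end{equation}
\item \emph{Ascending maps.} For $i,j\in I$, take $N_{ij}$ maps
\begin{equation}
X_{0,i}\longrightarrow X_{1,j},\qquad(z,t)\longmapsto(z^m,t),
\end{equation}
whose exponents $m\in\{-1,0,1\}$ add up to $M_{ij}$. This is possible since $N_{ij}\geq|M_{ij}|$. For $k\geq1$ and $i\in I$, take also the map $X_{k,i}\to X_{k+1,i}$ given by $(z,t)\mapsto(z,t)$.
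\item \emph{Descending maps.} For $k\geq0$, $i,j\in I$, each root of unity $\omega$ and each $s\in\sqrt2+\Q$, take the map
\begin{equation}
\{(z,t)\in X_{k,i}:0<t+s<1\}\longrightarrow X_{0,j},\qquad(z,t)\longmapsto(\omega,t+s).
\end{equation}
\end{enumerate}
From now on, $E$ is the topological graph with $E^0=X$ and $E^1=\bigsqcup_\alpha U_\alpha$, where $d|_{U_\alpha}$ is the inclusion into $X$ and $r|_{U_\alpha}=\varphi_\alpha$.
\end{dfn}

\subsection{Absence of loops}

\begin{prop}\label{prop:no-loops}
The graph $E$ has no loops.
\end{prop}

\begin{proof}
Suppose there is a loop, of length $n\geq1$ and with $a$ descending edges. The other edges preserve the coordinate $t$, so the total change in $t$ along the loop lies in $a\sqrt2+\Q$. This change is zero, so $a=0$. The level therefore never decreases along the loop, which rules out ascending edges. Thus all $n$ edges are rotations, and $\lambda^n=1$, a contradiction.
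\end{proof}

\subsection{Minimality and contraction}

The roots of unity are dense in $\T$, and $\sqrt2+\Q$ is dense in $\mathbb R$. Hence the descending edges leaving any given vertex have ranges that are dense in $X_0$. Equivalently,
\begin{equation}\label{eqn:key}
d(r^{-1}(V))=X\quad\text{for every non-empty open set }V\subseteq X_0.
\end{equation}

\begin{prop}\label{prop:Kirchberg}
The algebra $\O(E)$ is a UCT Kirchberg algebra.
\end{prop}

\begin{proof}
We apply Theorem~\ref{thm:criterion}. Condition (ii) holds at every $v_0\in X_0$ by \eqref{eqn:key}, since $X$ is locally compact and not compact.

For (i), note that each annulus $X_{k,j}$ with $k\geq1$ is the image of an annulus in level $k-1$ under an ascending map. This is obvious for $k\geq2$. For $k=1$, the $j$-th column of the injective matrix $M$ is non-zero, so some ascending map into $X_{1,j}$ has exponent $\pm1$. Now let $v\in X$. By \eqref{eqn:key}, $\Orb^+(v)\cap X_0$ is dense in $X_0$. Continuous surjections preserve density, so by induction $\Orb^+(v)\cap X_k$ is dense in $X_k$ for all $k$.
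\end{proof}

\section{Computation of \safeK-theory}\label{sec:K}

\begin{lem}\label{lem:singular}
We have $E^0_{sg}=X_0$.
\end{lem}

\begin{proof}
If $V$ is a neighbourhood of a point of $X_0$, then $d(r^{-1}(V))=X$ by \eqref{eqn:key}, so $r^{-1}(V)$ is not compact. For $k\geq1$, the set $r^{-1}(X_{k,j})$ is a finite union of annuli, because $N$ is column-finite. One of these belongs to the rotation of $X_{k,j}$, so $r(r^{-1}(X_{k,j}))=X_{k,j}$. Hence all points of $X_{k,j}$ are regular.
\end{proof}

\begin{prop}\label{prop:K}
The projection $p=t^0(1_{X_{0,i_0}})$ satisfies
\begin{equation}
(K_0(\O(E)),[p]_0,K_1(\O(E)))\cong(G_0,g,G_1).
\end{equation}
\end{prop}

\begin{proof}
The groups $K_0$ and $K_1$ of $C(\T\times[0,1])$ are infinite cyclic, generated by $[1]_0$ and $[z]_1$ respectively. So in either degree, Lemma~\ref{lem:singular} gives
\begin{equation}
K_*(C_0(E^0_{rg}))=L_1\oplus L_2\oplus\cdots,\qquad K_*(C_0(E^0))=L_0\oplus L_1\oplus\cdots,
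\end{equation}
where $L_k=K_*(C_0(X_k))=\Z^{(I)}$.

Let $Y=X_{k,j}$ with $k\geq1$, and let $\alpha$ run over the finitely many indices with $\emptyset\neq\varphi_\alpha(U_\alpha)\subseteq Y$. Each such $U_\alpha$ is a whole annulus. The Hilbert module $\pi_r(1_Y)C_d(E^1)$ is the direct sum of the modules $C(U_\alpha)=1_{U_\alpha}C_0(X)$, and $f\in C(Y)$ acts on it as the diagonal matrix with entries $f\circ\varphi_\alpha$. Therefore
\begin{equation}
[\pi_r]=\sum_\alpha\varphi_\alpha^*\quad\text{on }K_*(C(Y)).
\end{equation}
Exactly one of these maps is a rotation. It is homotopic to the identity, so its term equals $\iota_*$. All the others are ascending. The map $(z,t)\mapsto(z^m,t)$ induces multiplication by $1$ on $K_0$ and by $m$ on $K_1$. It follows that $[\pi_r]-\iota_*$ maps $L_k$ to $L_{k-1}$, by the identity if $k\geq2$, and by $N$ on $K_0$ and $M$ on $K_1$ if $k=1$. That is,
\begin{equation}
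([\pi_r]-\iota_*)(x_1,x_2,x_3,\ldots)=
\begin{cases}
(Nx_1,x_2,x_3,\ldots)&\text{on }K_0,\\
(Mx_1,x_2,x_3,\ldots)&\text{on }K_1.
\end{cases}
\end{equation}
Both maps are injective, so the vertical arrows in Theorem~\ref{thm:six-term} vanish. Hence $t^0_*$ identifies $K_0(\O(E))$ and $K_1(\O(E))$ with their cokernels, which are $L_0/N\Z^{(I)}$ and $L_0/M\Z^{(I)}$. The class $[p]_0$ is the image of $\delta_{i_0}\in L_0$, and Lemma~\ref{lem:matrices} finishes the proof.
\end{proof}

\section{Principal models and \cstar-diagonals}\label{sec:main}

\begin{thm}[Theorem~\ref{Thm:A}]
Each UCT Kirchberg algebra $A$ is isomorphic to $C_r^*(\G)$ for some principal, second-countable, locally compact, Hausdorff, \'etale groupoid $\G$ whose unit space has covering dimension at most two.
\end{thm}

\begin{proof}
Let $E$ be the graph of Definition~\ref{dfn:graph} for $G_0=K_0(A)$ and $G_1=K_1(A)$, with $g=[1_A]_0$ if $A$ is unital and $g=0$ otherwise. The groupoid $\G_E$ is principal by Proposition~\ref{prop:no-loops} and Lemma~\ref{lem:principal}, and $\dim(\partial E)\leq\dim(X)=2$ by Lemma~\ref{lem:dimension}. By Theorem~\ref{thm:groupoid} and Propositions~\ref{prop:Kirchberg} and~\ref{prop:K}, $C_r^*(\G_E)\cong\O(E)$ is a UCT Kirchberg algebra with the same $K$-groups as $A$.

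Suppose $A$ is non-unital. The continuous image $r(\partial E)$ contains the closed non-compact set $E^0_{sg}=X_0$, so $\partial E$ is not compact and $C_r^*(\G_E)$ is non-unital. By the Kirchberg--Phillips theorem, we may take $\G=\G_E$.

Suppose $A$ is unital. Under Theorem~\ref{thm:groupoid}, the non-zero projection $p$ of Proposition~\ref{prop:K} becomes the indicator function of the compact open set $W=\{\mu\in\partial E:r(\mu)\in X_{0,i_0}\}$. The open subgroupoid $\G=\G_E|_W$ inherits all the listed properties from $\G_E$. Moreover, $C_r^*(\G)\cong p\,\O(E)\,p$ is a unital UCT Kirchberg algebra with invariant $(G_0,g,G_1)$, so it is isomorphic to $A$ by the Kirchberg--Phillips theorem.
\end{proof}

The two remaining deductions are those of \cite[Section~6]{ES}.

\begin{thm}[Theorem~\ref{Thm:B}]
If a simple, separable, nuclear C$^*$-algebra $A$ is Toms--Winter regular and satisfies the UCT, then it contains a C$^*$-diagonal with finite-dimensional spectrum.
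\end{thm}

\begin{proof}
If $A$ is a matrix algebra or the algebra of compact operators, take the diagonal operators. Otherwise $A$ is Jiang--Su stable, and Kirchberg's dichotomy (\cite[Theorem~4.1.10]{Ro02}) shows that it is purely infinite or stably finite. In the first case, take $C_0(\G^{(0)})\subseteq C_r^*(\G)$ with $\G$ as in Theorem~\ref{Thm:A}. In the second, apply Theorem~\ref{thm:Li}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:C}]
The UCT yields a C$^*$-diagonal by Theorem~\ref{Thm:B}, and C$^*$-diagonals are Cartan subalgebras. Any separable nuclear C$^*$-algebra with a Cartan subalgebra satisfies the UCT (\cite[Corollary~1.2]{BL17}).
\end{proof}

\end{document}
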